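\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\Kbar}{\bar K}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfw}{\mathbf{w}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The dynamical Zsigmondy theorem]
{An Elementary Proof of the Dynamical Zsigmondy Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

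\begin{abstract}
Let $\f$ be a rational map of degree at least two over a number field,
let $\alpha$ have infinite orbit, and let $\gamma$ be a periodic point
at which $\f$ is not of polynomial type. Ingram and Silverman showed
that the numerator of $\f^n(\alpha)-\gamma$ has a primitive prime
divisor for every large $n$. Their proof rests on Roth's theorem, and a
later proof by Faber and Granville rests on the Thue--Mahler theorem.
We give a short, self-contained proof whose deepest prerequisite is
that a number field has finitely many elements of bounded height. It
covers preperiodic $\gamma$ at the same time.
\end{abstract}

\maketitle

\section*{Introduction}

Given integers $A_0,A_1,A_2,\ldots$, a \emph{primitive divisor} of
$A_n$ is a prime that divides $A_n$ and none of the earlier terms. The
indices $n$ for which there is no such prime form the \emph{Zsigmondy
set} of the sequence. The subject begins with Bang~\cite{Bang} and
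Zsigmondy~\cite{Zs}, who found that this set is finite for
$(a^n-b^n)_{n\ge1}$ when $a>b>0$. Rice~\cite{Rice} obtained results of
the same kind for orbits of monic polynomials over $\ZZ$, and Ingram
and Silverman~\cite{IS} did so for rational maps over number fields.

The purpose of this note is to give a simple proof of the theorem of
Ingram and Silverman. Here is the case of a fixed point over $\QQ$; the
full result is Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:Q}
Suppose that $\f\in\QQ(z)$ has degree $d\ge2$ and has a zero of order
less than $d$ at the origin. If the orbit of $\alpha\in\QQ$ is
infinite, then the numerators of the iterates $\f^n(\alpha)$ form a
sequence with finite Zsigmondy set.
\end{theorem}

\begin{remark}
The original proof compares the sizes of consecutive numerators. It
needs canonical heights and a lower bound from~\cite{Sil93} that is
derived from Roth's theorem. The simplest earlier proof known to us is
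that of Faber and Granville~\cite[Proposition~$1'$]{FG}, who quote the
Thue--Mahler theorem over number fields instead. To reach a
Thue--Mahler equation, they pass to a principal ring of $S$-integers,
factor the numerators of the iterates of $\f$, and count the roots of
the factors in two cases, using a result on preimages from~\cite{ADS}
and the $abc$ theorem for polynomials.

The proof below assumes none of these results. Its prerequisites are
the product formula, the finiteness of points of bounded height, the
fact that $\f$ respects congruences modulo almost every prime, and the
residue theorem for rational functions.
\end{remark}

The argument has two steps. First we choose three points
$\beta_1,\beta_2,\beta_3$ outside the orbit of the target $\gamma$ that
reach $\gamma$ for the first time after exactly $m$ iterations. Outside
a fixed finite set $S$, any prime modulo which $\f^{n-m}(\alpha)$ meets
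some $\beta_i$ is a primitive divisor of the $n$th term. So an index in
the Zsigmondy set gives a cross-ratio $u$ such that $u$ and $1-u$ are
$S$-units. Second, we prove that there are finitely many such $u$. This
is the theorem of Siegel and Mahler, and since it carries the
arithmetic difficulty, we prove it in full. The key tool is that for a
cubic $Q$ with distinct roots, the residues of
\[
  \frac{dt}{Q(t)^r}\qquad\text{and}\qquad\frac{t\,dt}{Q(t)^r}
\]
form two linearly independent triples, each with sum zero.

\begin{remark}
Both steps draw on earlier work. Reducing the problem to a finiteness
theorem for three points is the idea of~\cite{FG}. Preimages of a
nonperiodic point are used as in Lemmas~\ref{lem:three}
and~\ref{lem:primitive} by Gratton, Nguyen and Tucker~\cite[\S5]{GNT},
whose results over number fields assume the $abc$ conjecture.

The second step is a shortened form of the method of Beukers and
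Schlickewei~\cite{BS}, as presented by Evertse and
Gy\H{o}ry~\cite[\S6.4]{EG}; see also~\cite{KP}. The identity given by
the residues of $dt/Q^r$, the cross product estimate, and the grouping
of solutions by direction all come from that method. In~\cite{EG} a
second relation is obtained by changing the exponent, and independence
comes from a determinant identity. We keep the exponent, multiply by
$t$, and count poles. Since we do not need to count solutions, we can
also omit the gap principle and the study of solutions of small height.
\end{remark}

Section~\ref{sec:proof} contains the general statement and its proof,
which consists of four lemmas. Section~\ref{sec:questions} comments on
uniformity and effectivity and poses a question.

\section{Proof of the dynamical Zsigmondy theorem}
\label{sec:proof}

Throughout, $K$ is a number field and $\f\in K(z)$ has degree $d\ge2$.
We begin with the terminology needed to state the theorem.

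\begin{definition}
For a sequence $(\gA_n)_{n\ge0}$ of nonzero integral ideals of $K$, a
\emph{primitive divisor} of $\gA_n$ is a prime ideal that divides
$\gA_n$ but no $\gA_j$ with $0\le j<n$. The \emph{Zsigmondy set}
consists of those $n$ for which $\gA_n$ has none. (Starting the
sequence at $n=1$, as in~\cite{IS}, can only make this set smaller.)
\end{definition}

\begin{definition}
The \emph{orbit} of $x\in\PP^1(\Kbar)$ is $\{\f^n(x):n\ge0\}$. The
point $x$ is \emph{preperiodic} if its orbit is finite and
\emph{wandering} otherwise. It is \emph{periodic} if $\f^k(x)=x$ for
some $k\ge1$, and the least such $k$ is its \emph{period}. If $\gamma$
has period $k$, then $\f$ is \emph{of polynomial type at $\gamma$} when
$\f^k$ is totally ramified at $\gamma$, that is, when
$\f^{-k}(\gamma)=\{\gamma\}$.
\end{definition}

\begin{remark}
This is the intrinsic definition of polynomial type given in Remark~5
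of the arXiv version of~\cite{IS}. In the formula preceding that
remark, the exponent $d$ should be read as $\deg\f^k$. The arXiv
version states the theorem for periodic $\gamma$; the preperiodic case
is in the published version and in~\cite[Proposition~1]{FG}.
\end{remark}

\begin{theorem}[{Ingram--Silverman \cite[Theorem~7]{IS}}]
\label{thm:main}
Let $\gamma\in K$ be preperiodic, and if $\gamma$ is periodic, assume
that $\f$ is not of polynomial type at $\gamma$. Let $\alpha\in K$ be
wandering. Denote by $\gA_n$ the numerator of the fractional ideal
$\bigl(\f^n(\alpha)-\gamma\bigr)$, with $\gA_n=(1)$ if
$\f^n(\alpha)=\infty$. Then the Zsigmondy set $\Zcal$ of
$(\gA_n)_{n\ge0}$ is finite.
\end{theorem}

We write $\alpha_n=\f^n(\alpha)$. Since $\alpha$ is wandering, these
points are distinct and none of them equals $\gamma$. The first lemma
supplies the three auxiliary points.

\begin{lemma}
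\label{lem:three}
There are an integer $m\ge1$ and distinct points
$\beta_1,\beta_2,\beta_3\in\Kbar$, none in the orbit of $\gamma$, such
that
\[
  \f^m(\beta_i)=\gamma
  \qquad\text{and}\qquad
  \f^j(\beta_i)\ne\gamma\quad\text{for $0\le j<m$.}
\]
\end{lemma}

\begin{proof}
Some nonperiodic $\delta\in\PP^1(\Kbar)$ has $\gamma$ in its orbit.
Indeed, if $\gamma$ is not periodic, take $\delta=\gamma$. If $\gamma$
has period $k$, take $\delta\ne\gamma$ with $\f^k(\delta)=\gamma$; then
$\f^{kj}(\delta)=\gamma\ne\delta$ for all $j\ge1$. Let $e\ge0$ be
minimal with $\f^e(\delta)=\gamma$.

The sets $\f^{-l}(\delta)$ are nonempty, and they are pairwise disjoint
because $\delta$ is not periodic. So from some $l=l_0$ on, they avoid
the finite set consisting of $\infty$, the orbit of $\gamma$, and the
critical values of $\f$. For $l=l_0+2$, the set $\f^{-l}(\delta)$
therefore has at least $d^2\ge4$ points. Choose three of them and put
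$m=l+e$. An equality $\f^j(\beta_i)=\gamma$ with $j<l$ would give
$\f^{l-j+e}(\delta)=\delta$, and one with $l\le j<m$ would contradict
the minimality of $e$.
\end{proof}

Let $L=K(\beta_1,\beta_2,\beta_3)$, and let $F\subset\PP^1(L)$ consist
of $\infty$ and the orbits of the $\beta_i$. The set $F$ is finite and
contains the orbit of $\gamma$. For a prime $\gP$ of $L$, we write
$x\equiv y$ if $x,y\in\PP^1(L)$ have the same reduction modulo $\gP$.
Fix a finite set $S$ of places of $L$, containing the archimedean ones,
such that for every $\gP\notin S$:
\begin{enumerate}
\item[(A)] $x\equiv y$ implies $\f(x)\equiv\f(y)$;
\item[(B)] distinct points of $F$ are incongruent.
\end{enumerate}
Property~(A) holds at every prime of good reduction, and hence at all
but finitely many primes~\cite[Theorem~2.18]{ADS}.

\begin{lemma}
\label{lem:primitive}
Let $n\ge m$ and $\gP\notin S$. If $\alpha_{n-m}\equiv\beta_i$ modulo
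$\gP$ for some $i$, then the prime $\gp$ of $K$ below $\gP$ is a
primitive divisor of $\gA_n$.
\end{lemma}

\begin{proof}
Since $\gamma\not\equiv\infty$, we have $\gp\mid\gA_j$ if and only if
$\alpha_j\equiv\gamma$. By~(A), $\alpha_n\equiv\f^m(\beta_i)=\gamma$.
If also $\alpha_j\equiv\gamma$ with $j<n$, then (A) gives
\[
  \f^{j-(n-m)}(\beta_i)\equiv\gamma
  \qquad\text{or}\qquad
  \beta_i\equiv\f^{(n-m)-j}(\gamma),
\]
according as $j\ge n-m$ or $j<n-m$. By~(B) the congruence is an
equality, and Lemma~\ref{lem:three} excludes both equalities.
\end{proof}

We turn to the arithmetic half of the proof, which uses only the
ordinary height.

\begin{definition}
For each place $v$ of $L$, let $|\cdot|_v$ be the extension of the
usual real or $p$-adic absolute value, raised to the power
$[L_v:\QQ_v]/[L:\QQ]$. The \emph{height} of a nonzero triple
$\bfw=(w_1,w_2,w_3)\in L^3$ is
\[
  h(\bfw)=\sum_v\log\max_i|w_i|_v.
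\]
\end{definition}

By the product formula, $h$ is nonnegative and is unchanged by scaling.
Northcott's theorem says that $\PP^2(L)$ has finitely many points of
height below any given bound~\cite[\S3.1]{ADS}. The triangle
inequality, applied at each place, gives two further facts. If the
coordinates of $\bfp\ne0$ are the values at $\bfw$ of forms of degree
$D$ over $\ZZ$, each of \emph{length} (sum of the absolute values of
the coefficients) at most $C$, then
\begin{equation}
  \label{eq:forms}
  h(\bfp)\le D\,h(\bfw)+\log C.
\end{equation}
And if $\bfp$ and $\bfq$ are linearly independent, then their cross
product satisfies
\begin{equation}
  \label{eq:cross}
  h(\bfp\times\bfq)\le h(\bfp)+h(\bfq)+\log2.
\end{equation}

\begin{lemma}
\label{lem:residues}
Let $\bfw\in(L^*)^3$ satisfy $w_1+w_2+w_3=0$, and let $r\ge1$. Then
every nonzero solution $\bfq\in L^3$ of
\begin{equation}
  \label{eq:relation}
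  q_1w_1^{2r-1}+q_2w_2^{2r-1}+q_3w_3^{2r-1}=0
\end{equation}
satisfies $h(\bfq)\ge(r-1)h(\bfw)-r\log8$.
\end{lemma}

\begin{proof}
We construct two independent solutions of small height. Put
\[
  (a_1,a_2,a_3)=(0,w_3,-w_2),
  \qquad Q(t)=(t-a_1)(t-a_2)(t-a_3),
\]
so that $a_3-a_2=w_1$, $a_1-a_3=w_2$ and $a_2-a_1=w_3$. Fix $i$, write
$a=a_i$, and let $b$ and $c$ be the two differences $a_i-a_k$ with
$k\ne i$. Then $bc=\Delta/w_i$, where $\Delta=-w_1w_2w_3$. The
substitution $t=a+bcs$ turns $Q(t)$ into $(bc)^2s(1+bs)(1+cs)$. Hence
for $j=0,1$,
\begin{equation}
  \label{eq:residue}
  \Res_{t=a_i}\frac{t^j\,dt}{Q(t)^r}
  =\Bigl(\frac{w_i}{\Delta}\Bigr)^{2r-1}p_{j,i},
\end{equation}
where $p_{j,i}$ is the coefficient of $s^{r-1}$ in
\[
  (a+bcs)^j(1+bs)^{-r}(1+cs)^{-r}.
\]
The function $t^j/Q^r$ vanishes at $\infty$ to order at least
$3r-1\ge2$, so the three residues add up to zero. Thus
$\bfp_j=(p_{j,1},p_{j,2},p_{j,3})$ solves~\eqref{eq:relation}.

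Suppose that $\lambda\bfp_0+\mu\bfp_1=0$ with $(\lambda,\mu)\ne(0,0)$.
By~\eqref{eq:residue}, all residues of $f=(\lambda+\mu t)/Q^r$ vanish.
Integrating its partial fraction expansion gives $f=g'$, where $g\ne0$
is rational, vanishes at $\infty$, and has at most $3r-3$ poles counted
with multiplicity. Then $g$ vanishes at $\infty$ to order at most
$3r-3$, and so $f$ vanishes there to order at most $3r-2$. But that
order is at least $3r-1$. Hence $\bfp_0$ and $\bfp_1$ are independent.

Each $p_{j,i}$ is a form over $\ZZ$ of degree $r-1+j\le r$ in $a,b,c$.
Its length is at most the coefficient of $s^{r-1}$ in $(1-s)^{-2r-1}$,
namely $\binom{3r-1}{r-1}\le2^{3r-1}$. Each of $a,b,c$ is $0$ or some
$\pm w_k$, so~\eqref{eq:forms} gives
\[
  h(\bfp_j)\le r\,h(\bfw)+(3r-1)\log2.
\]

Now choose $j$ so that $\bfp_j$ and $\bfq$ are independent. Both
solve~\eqref{eq:relation}, so $\bfp_j\times\bfq$ is a nonzero multiple
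of $(w_1^{2r-1},w_2^{2r-1},w_3^{2r-1})$. By~\eqref{eq:cross},
\[
  (2r-1)h(\bfw)\le r\,h(\bfw)+h(\bfq)+3r\log2. \qedhere
\]
\end{proof}

Recall that $u\in L^*$ is an \emph{$S$-unit} if $|u|_v=1$ for all
$v\notin S$.

\begin{lemma}[Siegel, Mahler]
\label{lem:units}
There are only finitely many $u\in L$ such that $u$ and $1-u$ are both
$S$-units.
\end{lemma}

\begin{proof}
For a triple $\bfq$ of $S$-units, put
$\ell(\bfq)=(\log|q_i|_v)_{i,v}\in\RR^{3\#S}$, and let $\|\cdot\|$ be
the sum of the absolute values of the coordinates. Clearly
$h(\bfq)\le\|\ell(\bfq)\|$. To each $u$ as in the statement we attach
$\bfw=(u,1-u,-1)$. The product formula gives
\[
  \sum_v\bigl|\log|u|_v\bigr|=2\sum_v\log\max\{1,|u|_v\}\le2h(\bfw),
\]
and likewise for $1-u$, so $\|\ell(\bfw)\|\le4h(\bfw)$.

Suppose that there are infinitely many $u$. By Northcott's theorem,
infinitely many of the triples $\bfw$ have $h(\bfw)>\log64$. Their
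directions $\xi(\bfw)=\ell(\bfw)/h(\bfw)$ lie in the ball of
radius~$4$, which is covered by finitely many sets of diameter $1/4$.
So there is an infinite set $W$ of such triples whose directions are
within $1/4$ of one another.

Fix $\bfw\in W$ and write $\eta=h(\bfw)$. Given $\bfw'\in W$, choose an
integer $r\ge1$ with $|h(\bfw')-(2r-1)\eta|\le\eta$, and put
$q_i=w_i'/w_i^{2r-1}$. Then $\bfq$ solves~\eqref{eq:relation}, and
\[
  \ell(\bfq)=(2r-1)\eta\,\bigl(\xi(\bfw')-\xi(\bfw)\bigr)
   +\bigl(h(\bfw')-(2r-1)\eta\bigr)\,\xi(\bfw').
\]
Lemma~\ref{lem:residues} now yields
\[
  (r-1)\eta-r\log8\le h(\bfq)\le\|\ell(\bfq)\|\le\frac{r\eta}{2}+4\eta,
\]
so $r(\eta-\log64)\le10\eta$. Thus $r$ is bounded independently of
$\bfw'$, and hence so is $h(\bfw')\le2r\eta$. Since $W$ is infinite,
this contradicts Northcott's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be the M\"obius transformation that sends
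$\beta_1,\beta_2,\beta_3$ to $0,1,\infty$, so that
\[
  \sigma(y)=\frac{\beta_3-\beta_2}{\beta_1-\beta_2}\cdot
            \frac{y-\beta_1}{y-\beta_3},
  \qquad
  1-\sigma(y)=\frac{\beta_1-\beta_3}{\beta_1-\beta_2}\cdot
            \frac{y-\beta_2}{y-\beta_3}.
\]
By Lemma~\ref{lem:units}, the set $E$ of $y\in\PP^1(K)$ for which both
of these are $S$-units is finite.

Let $n\in\Zcal$ with $n\ge m$, put $y=\alpha_{n-m}$, and let
$\gP\notin S$. By~(B), the $\beta_i$ are integral at $\gP$ and their
differences are units at $\gP$. By Lemma~\ref{lem:primitive}, $y$ is
congruent to no $\beta_i$. So the three numbers $y-\beta_i$ are all
units at $\gP$ if $y$ is integral at $\gP$, and otherwise they all have
the valuation of $y$. In either case their ratios are units at $\gP$.
(If $y=\infty$, the ratios equal $1$.) This proves that
\begin{equation}
  \label{eq:E}
  \alpha_{n-m}\in E\qquad\text{for every $n\in\Zcal$ with $n\ge m$.}
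\end{equation}
The points $\alpha_n$ are distinct, so $\#\Zcal\le m+\#E$.
\end{proof}

Theorem~\ref{thm:Q} is the case in which $K=\QQ$ and $\gamma=0$ is
fixed.

\begin{example}
The first cases of the construction in Lemma~\ref{lem:residues} can be
checked by hand. For $r=1$ it gives $\bfp_0=(1,1,1)$ and
$\bfp_1=(0,w_3,-w_2)$. For $r=2$ it gives $p_{0,i}=-2(b+c)$, and
\eqref{eq:relation} becomes the classical identity
\[
  w_1^3(w_2-w_3)+w_2^3(w_3-w_1)+w_3^3(w_1-w_2)=0
\]
for three numbers with sum zero.
\end{example}

\section{Remarks and Questions}
\label{sec:questions}

We close by recording what the argument does and does not say about the
size of $\Zcal$.

\begin{remark}
Neither $m$ nor $E$ depends on $\alpha$, so our bound for $\#\Zcal$
holds for all wandering $\alpha\in K$ at once. The largest element of
$\Zcal$ is also bounded independently of $\alpha$. To see this, use the
standard estimate $h(\f(x))\ge d\,h(x)-C$ for the height on $\PP^1(K)$,
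where $C$ depends only on $\f$~\cite[Theorem~3.11]{ADS}. Let $B$ exceed
both $C$ and the heights of the points of $E$. If $h(x)>B$, then
heights increase along the orbit of $x$, so that orbit misses $E$.
Hence for $n$ as in~\eqref{eq:E}, the distinct points
$\alpha_0,\ldots,\alpha_{n-m}$ all have height at most $B$, and
Northcott's theorem bounds $n$ in terms of $K$, $\f$ and $\gamma$.
Hindes~\cite{Hindes} has obtained bounds of this kind from Faltings'
theorem.
\end{remark}

\begin{remark}
The proof of Lemma~\ref{lem:units} is ineffective, since it bounds the
height of $\bfw'$ in terms of another unknown solution $\bfw$. As Faber
and Granville point out for their own argument, Baker's method solves
unit equations effectively. With that much deeper input, the set $E$
can be computed.
\end{remark}

Lemma~\ref{lem:units} treats all solutions of the unit equation and
makes no use of the fact that ours come from a single orbit. This
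suggests the following.

\begin{question}
Can the dynamics be used to bound $\max\Zcal$ effectively, in the
generality of Theorem~\ref{thm:main}, by an argument as elementary as
the one above?
\end{question}

\end{document}
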